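\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmHC}{Theorem (Harish-Chandra, Chevalley)}
\newtheorem*{thmK}{Theorem (Kostant)}
\newtheorem*{thmA}{Theorem $\mathbf{A_h}$}
\newtheorem*{thmB}{Theorem $\mathbf{B_h}$}
\newtheorem*{thmC}{Theorem $\mathbf{C_h}$}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A direct proof of the Whittaker model theorem\\ for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1999 Sevostyanov carried Kostant's Whittaker model over to quantum groups. He identified the center of $U_h(\g)$ with the invariants of a twisted nilpotent subalgebra acting on $U_h(\bb_-)$. His proof is a reduction to Kostant's theorem, which rests on the geometry of the Kostant slice. We obtain both theorems from the Harish-Chandra isomorphism by two short commutator computations. The values of the character on the generators need only be non--zero, rather than invertible, and this condition is sharp. As an application we recover the classification of quantum Whittaker modules.
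\end{abstract}

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra and $\chi$ a non--singular character of $\n_+$. Kostant \cite{K} showed in 1978 that the projection $U(\g)\to U(\bb_-)$ defined by $\chi$ maps the center isomorphically onto the space of $\n_+$--invariants. The difficult part is that every invariant comes from the center. Kostant passes to a graded algebra and uses two geometric theorems about a slice $\mathcal S$ through a regular nilpotent element $f$. One is the decomposition $N_+\times\mathcal S\cong f+\bb_+$, and the other is the isomorphism $\C[\g]^G\cong\C[\mathcal S]$ of \cite{K1}. The later cohomological treatments are also built on the slice (see \cite{GG} and \cite[\S2]{A}). For an approach to Whittaker modules by localization see \cite{MS}.

Sevostyanov \cite{S1} found generators of $U_h(\g)$ for which the positive part has non--singular characters. In \cite[Theorems $\rm A_h$ and $\rm B_h$]{S2} he proved the quantum version of Kostant's theorem, by applying the classical one modulo $h$ and lifting order by order.

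Our aim is to prove Sevostyanov's theorem without Kostant's theorem or anything that replaces its geometry. To an invariant $v$ we attach its Cartan component $v_0$, a function on $\hh^*$, and make two observations.
\begin{itemize}
\item Invariance of $v$ under the powers of the $i$-th simple root generator forces $v_0(\lambda)=v_0(s_i\cdot\lambda)$.
\item Since $v$ commutes with the image of a Casimir element, it is determined by $v_0$.
\end{itemize}
Central elements already give every Weyl invariant Cartan component, so there are no other invariants. No slice, Kazhdan filtration or cohomology appears. We quote only the triangular decomposition and the standard descriptions of the centers of $U(\g)$ and $U_h(\g)$, none of which involves $\chi$.

The ingredients have the following origins. The map $v\mapsto v_0$ is the Miura map. Its injectivity in the classical case is known and is usually proved geometrically (\cite{L}, \cite[\S2]{A}). Genra \cite{Ge} compares it with the Harish-Chandra map to obtain an analogue of Kostant's theorem for $\mathfrak{osp}_{1|2n}$, using generators of a vertex algebra. Our second observation is the familiar principle that an integral of the quantum Toda lattice is determined by its constant term; see \cite{GW}, where such constant terms are also related to Weyl group invariants. The identity behind the first observation is the one that gives the embedding of Verma modules $M(s_i\cdot\lambda)\subset M(\lambda)$ in the textbook proof of Harish-Chandra's theorem. What we add is that this identity applies directly to an arbitrary Whittaker invariant, classical or quantum. We have not found the resulting proof in the literature.

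Section 1 fixes notation and states the classical results. Sections 2.1 and 2.2 describe the quantum setting, and Section 2.3 contains the whole proof. Section 2.4, on Whittaker modules, is an application and is not needed for the main theorem.

\section{Whittaker model}

This section collects the classical notation and statements.

\subsection{Notation}

Let $\g=\n_-\oplus\hh\oplus\n_+$ and $\bb_\pm=\hh\oplus\n_\pm$. We write $\alpha_1,\dots,\alpha_l$ for the simple roots, $H_1,\dots,H_l$ for the simple coroots, and $a_{ij}=\alpha_j(H_i)$. The invariant form is normalized by $(\alpha_i,\alpha_j)=d_ia_{ij}$, with coprime positive integers $d_i$. Put $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. The height of $\sum m_i\alpha_i$ is $\sum m_i$.

Let $\rho$ be the half sum of the positive roots. The shifted action of the Weyl group on $\hh^*$ is $w\cdot\lambda=w(\lambda+\rho)-\rho$, so that
\[
s_i\cdot\lambda=\lambda-(\lambda(H_i)+1)\alpha_i .
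\]
We regard $U(\hh)$ as the algebra of polynomials on $\hh^*$ and denote by $P\subset U(\hh)$ the invariants of the shifted action.

\subsection{The center and its Whittaker model}

Let $Z(\g)$ be the center of $U(\g)$, and let $\gamma:U(\g)\to U(\hh)$ be the projection along $\n_-U(\g)+U(\g)\n_+$. We shall use the following result (see \cite[\S\S7.3, 7.4]{Dix}).

\begin{thmHC}
The map $\gamma$ restricts to an algebra isomorphism $Z(\g)\to P$, and $P$ is a polynomial algebra in $l$ variables.
\end{thmHC}

A character $\chi$ of $\n_+$ is non--singular if it is non--zero on every simple root vector. It defines a projection $u\mapsto u^\chi$, equal to $\mathrm{id}\otimes\chi$, of $U(\g)=U(\bb_-)\otimes U(\n_+)$ onto $U(\bb_-)$.

\begin{thmK}
For non--singular $\chi$, the map $z\mapsto z^\chi$ is an algebra isomorphism of $Z(\g)$ onto
$\{v\in U(\bb_-)\mid [x,v]^\chi=0\text{ for all }x\in U(\n_+)\}$.
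\end{thmK}

We do not assume this theorem. It will be proved together with its quantum version (Remark \ref{classical}).

\section{Quantum deformation of the Whittaker model}

From now on $R=\C[[h]]$ and $q=e^h$. Subalgebras and tensor products are completed in the $h$--adic topology. An $R$--module is topologically free if it has the form $E[[h]]$ for a vector space $E$. Solving order by order in $h$ shows that an $R$--linear map between such modules is injective, or bijective, whenever its reduction modulo $h$ is.

\subsection{Quantum groups}

Put $[x]_i=(q^{d_ix}-q^{-d_ix})/(q^{d_i}-q^{-d_i})$. The algebra $U=U_h(\g)$ has generators $H_i,X_i^\pm$, which satisfy
\[
[H_i,H_j]=0,\qquad [H_i,X_j^\pm]=\pm a_{ij}X_j^\pm,\qquad [X_i^+,X_j^-]=\delta_{ij}[H_i]_i
\]
and the quantum Serre relations. The $H_i$ generate $U^0=U(\hh)[[h]]$, whose elements are $R$--valued functions on $\hh^*$. For $\varphi\in U^0$ and $u$ of weight $\mu$ we have
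\begin{equation}\label{shift}
\varphi\,u=u\,\varphi(\,\cdot+\mu).
\end{equation}

We need two standard facts (see \cite[\S8.1 and Proposition 6.5.5]{CP}).

\begin{itemize}
\item[(Q1)] Let $U_h(\n_\pm)$ be generated by the $X_i^\pm$. Their weight spaces are free $R$--modules of finite rank, and multiplication $U_h(\n_-)\otimes U^0\otimes U_h(\n_+)\to U$ is bijective.
\item[(Q2)] (Drinfeld) There is an $R$--algebra isomorphism $U\cong U(\g)[[h]]$ which is the identity modulo $h$.
\end{itemize}

By (Q2), $U$ has no zero divisors, and its center $Z_h$ is isomorphic to $Z(\g)[[h]]$, compatibly with reduction modulo $h$.

\subsection{Non--singular characters}

Fix $y_1,\dots,y_l\in\hh$ and pass to the generators
\[
e_i=X_i^+q^{y_i},\qquad f_i=q^{-y_i}X_i^-,\qquad H_i .
\]
With $c_{ij}=\alpha_j(y_i)-\alpha_i(y_j)$, formula (\ref{shift}) gives
\begin{equation}\label{ef}
e_if_j-q^{-c_{ij}}f_je_i=\delta_{ij}[H_i]_i .
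\end{equation}
Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. Up to powers of $q$, a monomial in the $e_i$ of weight $\sum m_i\alpha_i$ is the same monomial in the $X_i^+$ times $q^{\sum m_iy_i}$, and similarly for the $f_i$. These Cartan factors are invertible and depend only on the weight. Hence (Q1) gives
\begin{equation}\label{tri}
U=B\otimes U^+,\qquad\text{where } B=U^-\otimes U^0 .
\end{equation}
Every element of the subalgebra $B$ is a convergent sum $b=\sum_{\mu\in Q_+}b_\mu$, with $b_\mu$ of weight $-\mu$. Here $b_0\in U^0$, and $b_\mu\in\sum_jf_jB$ for $\mu\ne0$.

A character $\chi:U^+\to R$ is called non--singular if all $c_i=\chi(e_i)$ are non--zero.

The Coxeter realization $U_h^{s}(\g)$ of \cite{S1,S2}, attached to a Coxeter element $s$, is $U$ written in these generators for a choice of the $y_i$ with $c_{ij}=(\frac{1+s}{1-s}\alpha_i,\alpha_j)$. In the notation of \cite{S2}, $y_i=\sum_pn_{ip}Y_p$, $U^+=U_h^{s}(\n_+)$ and $B=U_h^{s}(\bb_-)$. The purpose of that choice is to ensure that non--singular characters exist. Our proof makes no use of it, nor of the value of the exponent in (\ref{ef}). Below, the $y_i$ are arbitrary and $\chi$ is any non--singular character of $U^+$.

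\subsection{The Whittaker model of the center}

In this section we state and prove the main result. Using (\ref{tri}), define $\rho_\chi=\mathrm{id}\otimes\chi:U\to B$, and write $u^\chi=\rho_\chi(u)$. Then
\begin{equation}\label{bimod}
(bux)^\chi=\chi(x)\,b\,u^\chi\qquad(b\in B,\ u\in U,\ x\in U^+),
\end{equation}
and the kernel $I_\chi$ of $\rho_\chi$ is the closed left ideal generated by $\ker\chi$. The Whittaker model is $W_h(\bb_-)=\rho_\chi(Z_h)$. The space of invariants is
\[
B^{\rm inv}=\{v\in B\mid [x,v]^\chi=0\text{ for all }x\in U^+\}.
\]
By (\ref{bimod}), an element $v\in B$ is invariant exactly when
\begin{equation}\label{inv}
(xv)^\chi=\chi(x)v\quad\text{for all }x\in U^+ .
\end{equation}

\begin{thmA}
The map $\rho_\chi:Z_h\to W_h(\bb_-)$ is an algebra isomorphism. Thus $W_h(\bb_-)$ is the $h$--adic completion of a polynomial algebra over $R$ in $l$ variables.
\end{thmA}

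\begin{thmB}
One has $W_h(\bb_-)=B^{\rm inv}$.
\end{thmB}

In \cite{S2}, Theorem $\rm B_h$ is proved under the stronger assumption that no $c_i$ is divisible by $h$. We begin with the formal part of the argument, which goes back to \cite{K}.

\begin{lemma}\label{formal}
The restriction of $\rho_\chi$ to $Z_h$ is an algebra homomorphism. For $z\in Z_h$, the element $z^\chi$ is invariant and commutes with every invariant.
\end{lemma}

\begin{proof}
For $z\in Z_h$, $v\in B^{\rm inv}$ and $u\in U$ we have
\[
(uz)^\chi=u^\chi z^\chi,\qquad (uv)^\chi=u^\chi v .
\]
Indeed, it suffices to take $u=bx$ with $b\in B$, $x\in U^+$, and to apply (\ref{bimod}) and (\ref{inv}). The first identity shows that $\rho_\chi$ is multiplicative on $Z_h$. Since $I_\chi$ is a left ideal, it also gives $(xz^\chi)^\chi=(xz)^\chi=\chi(x)z^\chi$, so $z^\chi$ is invariant. Finally, $z^\chi v=(zv)^\chi=(vz)^\chi=vz^\chi$.
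\end{proof}

Define $p:U\to U^0$ by $p(u)=(u^\chi)_0$. By (\ref{bimod}),
\begin{equation}\label{p}
p(f_ju)=0,\qquad p(\varphi u)=\varphi\,p(u)\qquad(u\in U,\ \varphi\in U^0).
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{sym}
If $v\in B^{\rm inv}$, then $v_0\in P[[h]]$.
\end{lemma}

\begin{proof}
Fix $i$, an integer $k\ge1$, and $\lambda\in\hh^*$ with $\lambda(H_i)=k-1$. Then $s_i\cdot\lambda=\lambda-k\alpha_i$. From (\ref{ef}) and (\ref{shift}),
\[
e_i^kf_j=q^{-kc_{ij}}f_je_i^k+\delta_{ij}\Bigl(\sum_{r=0}^{k-1}[H_i-2r]_i\Bigr)e_i^{k-1}.
\]
At $\lambda$ the sum takes the value $[k-1]_i+[k-3]_i+\dots+[1-k]_i$, which is zero because $[-x]_i=-[x]_i$. By (\ref{p}), it follows that $p(e_i^kf_jb)(\lambda)=0$ for all $j$ and all $b\in B$. So only the component $v_0$ contributes to $p(e_i^kv)(\lambda)$. Since $e_i^kv_0=v_0(\,\cdot-k\alpha_i)\,e_i^k$, we get
\[
p(e_i^kv)(\lambda)=c_i^k\,v_0(s_i\cdot\lambda).
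\]
On the other hand, $p(e_i^kv)=c_i^kv_0$ by (\ref{inv}). Cancelling $c_i^k\neq0$ in the domain $R$ gives $v_0(\lambda)=v_0(s_i\cdot\lambda)$.

This holds on the Zariski dense set where $\lambda(H_i)\in\mathbb Z_{\ge0}$. The coefficient of each power of $h$ in $v_0$ is a polynomial, so the equality holds for all $\lambda$. The $s_i$ generate the Weyl group, and the lemma follows.
\end{proof}

\begin{lemma}\label{hc}
The map $p$ restricts to a bijection $Z_h\to P[[h]]$.
\end{lemma}

\begin{proof}
Lemmas \ref{formal} and \ref{sym} give $p(Z_h)\subset P[[h]]$. A central element $z$ has weight zero. Hence in its triangular decomposition, a term with trivial $U^-$--factor also has trivial $U^+$--factor, and $p(z)$ is just the $U^0$--term of $z$. Modulo $h$ our map is therefore $\gamma:Z(\g)\to P$, which is bijective. Both $Z_h$ and $P[[h]]$ are topologically free, so the map itself is bijective.
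\end{proof}

\begin{lemma}\label{inj}
If $v\in B^{\rm inv}$ and $v\ne0$, then $v_0\ne0$.
\end{lemma}

\begin{proof}
The polynomial $\omega(\lambda)=(\lambda+\rho,\lambda+\rho)$ lies in $P$. By Lemma \ref{hc} there is $z\in Z_h$ with $(z^\chi)_0=\omega$. Choose $\mu\in Q_+$ of least height with $v_\mu\ne0$. By Lemma \ref{formal}, $z^\chi v-vz^\chi=0$. The component of weight $-\mu$ of this equation is
\[
0=\omega v_\mu-v_\mu\omega=v_\mu\bigl(\omega(\,\cdot-\mu)-\omega\bigr).
\]
Since $U$ has no zero divisors, the polynomial $\omega(\lambda-\mu)-\omega(\lambda)=(\mu,\mu)-2(\lambda+\rho,\mu)$ vanishes identically. Hence $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorems $A_h$ and $B_h$]
By Lemmas \ref{formal} and \ref{sym} we have maps
\[
Z_h\xrightarrow{\ \rho_\chi\ }B^{\rm inv}\xrightarrow{\ v\mapsto v_0\ }P[[h]].
\]
The composite is bijective by Lemma \ref{hc}, and the second map is injective by Lemma \ref{inj}. Hence both maps are bijective. The first is multiplicative by Lemma \ref{formal}. Finally, $Z_h\cong Z(\g)[[h]]$ is a completed polynomial algebra in $l$ variables.
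\end{proof}

\begin{remark}\label{classical}
Replace $R$ by $\C$, $U$ by $U(\g)$, $q$ by $1$ and $[x]_i$ by $x$. Lemma \ref{hc} becomes Harish-Chandra's theorem, and the proofs of the other three lemmas are unchanged. This proves Kostant's theorem.
\end{remark}

\begin{remark}
Theorem $\rm B_h$ fails as soon as one $c_i$ is zero. In that case take $y\in\hh$ with $\alpha_j(y)=\delta_{ij}$. Then $(e_j-c_j)y\in I_\chi$ for all $j$, so $y$ is invariant. But $y\notin P$, whereas $p(z)\bmod h$ lies in $P$ for every $z\in Z_h$.
\end{remark}

\subsection{Whittaker modules}

In this section we deduce the classification of Whittaker modules, again without quoting \cite{K}. As in \cite{S2}, we now assume that no $c_i$ is divisible by $h$. Then $\chi$ reduces to a non--singular character $\bar\chi$ of $\n_+$.

For a $U$--module $V$, let $\Wh(V)$ be the space of vectors on which $U^+$ acts by $\chi$. For a $\g$--module $M$, define $\Wh(M)$ in the same way using $\bar\chi$. A Whittaker module is a $U$--module $V=Uw$, topologically free over $R$, with $w\in\Wh(V)$. The universal example is $Y=U/I_\chi\cong B$, whose generator we denote by $\mathbf 1$.

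\begin{thmC}
Let $V=Uw$ be a Whittaker module and $J$ its annihilator in $Z_h$. Then
\[
\operatorname{Ann}_U(w)=UJ+I_\chi,\qquad \Wh(V)=Z_hw,\qquad \operatorname{End}_UV=Z_h/J .
\]
The assignment $V\mapsto J$ is a bijection from isomorphism classes of Whittaker modules onto the ideals $J\subset Z_h$ for which $Z_h/J$ is torsion--free over $R$. Its inverse is $J\mapsto Y/JY$.
\end{thmC}

This is the content of Theorems $\rm F_h$, $\rm G_h$, $\rm H_h$, $\rm K_h$ and $\rm L_h$ of \cite{S2}. The torsion condition is not stated there, but it is forced by the embedding $Z_h/J\cong Z_hw\subset V$. We need one classical lemma. It is due to Kostant and, in a more general form, to Skryabin \cite{Sk}, whose direct argument we adapt.

\begin{lemma}\label{free}
Let $N=\dim\n_+$. There are elements $t_a\in U(\g)$, $a\in\mathbb Z_{\ge0}^N$, with $t_0=1$ and the following property. If a $\g$--module $M$ is generated by $\Wh(M)$, then each element of $M$ is uniquely a finite sum $\sum_at_am_a$ with $m_a\in\Wh(M)$.
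\end{lemma}

\begin{proof}
Grade $\g$ and $U(\n_+)$ by height, and write $\bar\chi=(f,\cdot\,)$ with $f\in\g_{-1}$. Let $A=\bigoplus_kU(\n_+)_k^*$ be the algebra dual to the coalgebra $U(\n_+)$. Symmetrization identifies $A$ with $S(\n_+^*)$, and the linear term of an element of $A$ is its restriction to $\n_+$.

For $d\ge1$ and $y\in\g_{1-d}$, define $\xi_y\in A_d$ by $\xi_y(u)=(f,\ad(u)y)$. Its linear term is $x\mapsto([f,x],y)$. The element $f$ lies in an $\mathfrak{sl}_2$--triple whose semisimple element acts on $\g_d$ by $2d$. Hence $\ad f$ is injective on $\g_d$, and every linear form on $\g_d$ occurs as such a linear term. Choose homogeneous $x_1,\dots,x_N\in\bb_-$ so that the linear terms of the $\xi_{x_j}$ form a basis of $\n_+^*$. Being homogeneous of positive degree, the $\xi_{x_j}$ then generate $A$ freely. Put $t_a=x_1^{a_1}\cdots x_N^{a_N}$.

Let $U(\n_+)$ act on $M$ by $x*m=xm-\bar\chi(x)m$ for $x\in\n_+$. Let $M_k$ be the subspace killed by all elements of degree greater than $k$. Thus $M_{-1}=0$ and $M_0=\Wh(M)$. The formula $\sigma(m)(u)=u*m$, for $u\in U(\n_+)_k$, defines an injection
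\[
\sigma:M_k/M_{k-1}\longrightarrow A_k\otimes M_0 .
\]
Let $y\in\g_{1-d}$ and $m\in M_k$, and let $u$ be homogeneous of degree at least $k+d$. The Leibniz rule gives
\[
u*(ym)=\sum\bigl(\ad(u_{(1)})y\bigr)\,(u_{(2)}*m),
\]
where $\sum u_{(1)}\otimes u_{(2)}$ is the coproduct of $u$, written with homogeneous factors. A non--zero term has $\deg u_{(2)}\le k$, hence $\deg u_{(1)}\ge d$ and $y'=\ad(u_{(1)})y\in\n_+$. Since $y'u_{(2)}$ has degree greater than $k$, this term equals $\bar\chi(y')\,u_{(2)}*m$. It vanishes unless $\deg u_{(1)}=d$ and $\deg u_{(2)}=k$. Therefore
\[
ym\in M_{k+d},\qquad \sigma(ym)=\xi_y\,\sigma(m).
\]
The monomials in the $\xi_{x_j}$ form a basis of $A$, so induction on $k$ gives existence and uniqueness of the expansion for elements of $\bigcup_kM_k$. This union is stable under $\n_+$ and $\bb_-$ and contains $M_0$. Hence it equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem $C_h$]
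Lift the $t_a$ to $U$, keeping $t_0=1$. Consider the map $\Phi_V:(m_a)\mapsto\sum_at_am_a\in V$, defined on families in $\Wh(V)$ which tend to zero. Since $V$ is torsion--free, $\Wh(V)/h\Wh(V)$ embeds in $\Wh(V/hV)$. By Lemma \ref{free}, $\Phi_V$ is injective modulo $h$, hence injective.

By Section 2.3, $\Wh(Y)=Z_h\mathbf 1\cong Z_h$ and $\Wh(Y/hY)\cong Z(\g)$. So $\Phi_Y$ is bijective modulo $h$, hence bijective. Every element of $Y$ is thus uniquely of the form
\[
\sum_at_az_a\mathbf 1,\qquad z_a\in Z_h,\quad z_a\to0 .
\]
Its image under the surjection $Y\to V$ is $\sum_at_az_aw$. Since $\Phi_V$ is injective, this image is a Whittaker vector exactly when $z_aw=0$ for all $a\ne0$, and it is zero exactly when all $z_a$ lie in $J$.

The first statement gives $\Wh(V)=Z_hw$. An endomorphism of $V$ is determined by the image of $w$, which is a Whittaker vector, so $\operatorname{End}_UV=Z_h/J$.

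Now let $J$ be any ideal with $Z_h/J$ torsion--free, so that $J\cap h^nZ_h=h^nJ$. As $Z_h$ is Noetherian and complete, $J$ is closed and has finitely many generators $g_r$. A family $z_a\in J$ tending to zero can therefore be written as $z_a=\sum_rg_rz_{a,r}$ with $z_{a,r}\to0$. Thus $JY$ consists exactly of the sums with all $z_a\in J$.

For the annihilator $J$ of $V$ this gives $V\cong Y/JY$, that is, $\operatorname{Ann}_U(w)=UJ+I_\chi$. For general $J$ it shows that $Y/JY$ is a completed direct sum of copies of $Z_h/J$. Hence $Y/JY$ is a Whittaker module whose annihilator in $Z_h$ is $J$.
\end{proof}

\begin{remark}
We do not reprove the indecomposability criterion in Theorem $\rm M_h$ of \cite{S2}, which needs amending. If $\xi:Z_h\to R$ is a character and $J=(\ker\xi)^2$, then $Z_h/J$ is local and torsion--free. So $Y/JY$ is indecomposable, although it has no infinitesimal character.
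\end{remark}

\end{document}
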